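\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title[Exotic nonorientable four-manifolds with lens space boundary]
{Exotic nonorientable four-manifolds with fundamental group $\Z/2\Z$
and lens space boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many smooth structures on a compact
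nonorientable four-manifold with $\pi_1=\Z/2\Z$ and boundary $L(4,1)$.
The main step is the construction of a simply connected four-manifold
with boundary $L(4,1)$ which, with either of its orientations, can be
closed up by a negative definite manifold to a symplectic manifold with
$b_2^+>1$. The corresponding questions for closed manifolds remain open.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The first exotic nonorientable four-manifolds were found in
\cite{CS, Kreck}. Their fundamental group is $\Z/2\Z$, and the bordism
invariants which detect them separate only two smooth structures on a
given manifold. Closed nonorientable four-manifolds with infinitely many
smooth structures were constructed recently by Baykur~\cite{Baykur},
building on the aspherical examples of \cite{DHHRS}. For $\pi_1=\Z/2\Z$
we are not aware of any infinite family, either on a closed manifold or
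on one bounded by a spherical space form. In this paper we give such a
family in the second setting.

\begin{thm}\label{thm:main}
There is a compact nonorientable topological four-manifold with
fundamental group $\Z/2\Z$ and boundary the lens space $L(4,1)$ which
carries infinitely many pairwise non-diffeomorphic smooth structures.
\end{thm}

Coning off the boundary, we can also view these examples as closed
orbifolds with a single singular point.

A lens space has no reduced Floer homology, so the difficulty in
Theorem~\ref{thm:main} is the one familiar from the closed case. The
orientation cover is simply connected and has an orientation reversing
diffeomorphism. Seiberg-Witten invariants can therefore be used only if
there is a simply connected manifold on which they are non-trivial for
\emph{both} orientations. For closed manifolds Dr\u{a}ghici
\cite{Draghici} conjectured that this never happens; see also
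\cite{Kotschick}, and \cite{Yasui, KNY} for results supporting the
conjecture. Products of surfaces are symplectic with both orientations,
but the usual torus surgeries on them lead to aspherical manifolds
\cite{Fake}. We will show that one lens space boundary component is
enough to make simple connectivity possible. We write $\overline W$ for
$W$ with its orientation reversed.

\begin{thm}\label{thm:both}
There is a compact, oriented, simply connected smooth four-manifold $W$
with boundary $L(4,1)$, and there are simply connected negative definite
four-manifolds $P_0$ and $P_2$ with $b_2(P_0)=1$ and $b_2(P_2)=3$, such
that
\[
X_0=W\cup P_0\qquad\text{and}\qquad X_2=\overline W\cup P_2
\]
are both closed symplectic manifolds with $b_2^+>1$.
\end{thm}

\begin{rem}
By the blow-up formula, the same statement with $S^3$ in place of
$L(4,1)$ would disprove the conjecture of \cite{Draghici}.
\end{rem}

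Recall that a knot trace is the union of a four-ball and a single
$2$-handle. An argument of Yasui~\cite{Yasui} turns
Theorem~\ref{thm:both} into the following.

\begin{cor}\label{cor:traces}
The manifold $W$ can be chosen so that every smooth embedding of a knot
trace into $W$ induces the zero map on $H_2$. In particular, every
handle decomposition of $W$ contains $1$-handles.
\end{cor}

For comparison, Levine and Lidman~\cite{LL} found four-manifolds homotopy
equivalent to $S^2$ in which the generator of $H_2$ is not carried by a
knot trace.

We stress that we do not settle the closed version of
Theorem~\ref{thm:main}, nor the conjecture of \cite{Draghici}. The two
fillings in Theorem~\ref{thm:both} are different, and neither works for
both orientations: $\overline{X_0}$ and $\overline{X_2}$ split along a
lens space into two pieces with $b_2^+>0$, so their Seiberg-Witten
invariants vanish.

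Section~\ref{sec:background} contains the tools we need. In
Section~\ref{sec:local} we construct a singular fiber which is
symplectic with both orientations once a definite piece is exchanged. In
Section~\ref{sec:W} we place it in a simply connected manifold, proving
Theorem~\ref{thm:both} and Corollary~\ref{cor:traces}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonor}.

\section{Background}
\label{sec:background}

Symplectic four-manifolds are oriented by their symplectic forms. We do
not keep track of the orientation of $L(4,1)$.

\subsection{Symplectic sums}
We use two results of Gompf \cite[Lemma~1.6 and Theorem~1.4]{Gompf}.
First, an oriented Lagrangian torus in a closed symplectic four-manifold
which is non-zero in real homology becomes symplectic, with the given
orientation, after a small perturbation of the form. Second, consider
symplectic tori of self-intersection zero in two closed symplectic
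four-manifolds, and an isomorphism of their normal bundles which
preserves the orientation of the base and reverses that of the fiber.
Then the corresponding normal connected sum is symplectic.

\subsection{Seiberg-Witten invariants and knot surgery}
Let $X$ be closed, oriented and simply connected with $b_2^+(X)>1$. We
regard its Seiberg-Witten invariant $SW_X$ as an element of the group
ring $\Z[H_2(X;\Z)]$, and write $\Vert SW_X\Vert$ for the largest
absolute value of its coefficients. This number is an invariant of the
oriented diffeomorphism type. If $X$ is symplectic, then $SW_X\neq 0$ by
\cite{Taubes}.

Let $T\subset X$ be a torus with trivial normal bundle and let
$J\subset S^3$ be a knot. The knot surgery $X_J$ is obtained by
replacing $\nu T$ with $S^1\times (S^3-\Int\nu J)$, so that the
longitude of $J$ is glued to the meridian of $T$. If $[T]\neq 0$ and
$X-T$ is simply connected, then by the theorem of Fintushel and Stern
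(\cite{FS}, in the form given in \cite[Lecture~3]{Six})
\begin{equation}\label{eq:knot}
SW_{X_J}=SW_X\cdot \Delta_J(t^2).
\end{equation}
Here $\Delta_J$ is the symmetrized Alexander polynomial, and $t$ is the
element of the group ring given by $[T]$.

The next statement is needed only for Corollary~\ref{cor:traces}.

\begin{thm}\label{thm:BF}
Let $X$ and $X'$ be closed, simply connected symplectic four-manifolds
with $b_2^+\equiv 3 \pmod 4$. Then every smoothly embedded sphere of
self-intersection zero in $X\# X'$ is null-homologous.
\end{thm}

Indeed, $X\# X'$ has a non-trivial stable cohomotopy invariant by
\cite[Proposition~4.5]{Bauer}. On the other hand, by
\cite[Theorem~1.1]{Froyshov} these invariants vanish in the presence of
a hypersurface of positive scalar curvature to which some class in
$H^2(X\#X';\Q)$ restricts non-trivially. The boundary of a tubular
neighborhood of an essential sphere of square zero would be such a
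hypersurface; compare \cite{Yasui}.

\subsection{Homeomorphisms relative to the boundary}
Let $V_1,V_2$ be compact, oriented, simply connected smooth
four-manifolds with connected boundaries, and let
$f\colon\partial V_1\to\partial V_2$ be an orientation preserving
homeomorphism. Suppose that there is an isometry of the intersection
forms which is compatible with $f$ in the long exact sequences of the
pairs $(V_i,\partial V_i)$. By a theorem of Boyer
\cite[Theorem~0.7 and Proposition~0.8]{Boyer}, $f$ extends to a
homeomorphism $V_1\to V_2$ if the forms are odd, and also if they are
even and $V_1\cup_f\overline{V_2}$ is spin.

\begin{lem}\label{lem:homeo}
Let $V$ be a compact, oriented smooth four-manifold with non-empty
boundary, and let $T\subset\Int V$ be a torus with trivial normal bundle
and simply connected complement. Then for every knot $J$ the identity of
$\partial V$ extends to a homeomorphism $V_J\to V$.
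\end{lem}

\begin{proof}
After deleting neighborhoods of arcs disjoint from $T$, we may assume
that $\partial V$ is connected. The manifold $V_J$ is simply connected,
since a knot group is normally generated by a meridian. The exterior of
$J$ maps to a solid torus by a homology equivalence which is a
homeomorphism on the boundary. This gives a homology equivalence
$V_J\to V$ which is the identity on $\partial V$, hence a compatible
isometry. If the form is even, then $V$ and its double are spin. The
homology equivalence $V_J\cup\overline V\to V\cup\overline V$ preserves
Wu classes, so $V_J\cup\overline V$ is spin as well, and Boyer's theorem
applies.
\end{proof}

\subsection{Twisted products}\label{ssec:twisted}
Let $H$ and $K$ be tori with one boundary component each, with base
points $p\in\partial H$ and $q\in\partial K$. Let $x,y$ be standard
generators of $\pi_1(K,q)$. The automorphisms $(x,y)\mapsto(x,yx)$ and
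$(x,y)\mapsto(xy^{-1},y)$ are induced by Dehn twists. The composition
$\psi$ of these twists is the identity near $\partial K$ and satisfies
\[
\psi_*(x)=y^{-1},\qquad \psi_*(y)=yx.
\]
Given an area form $\beta$ on $K$, we choose the twists to preserve it.

Fix a non-separating simple closed curve $a\subset\Int H$, and a simple
loop $b$ based at $p$ which crosses $a$ once. Cut $H\times K$ along
$a\times K$ and reglue it by $\id\times\psi$. The result, denoted by
$H\ttimes K$, is a $K$-bundle over $H$, and a neighborhood of its
boundary is canonically identified with a neighborhood of
$\partial(H\times K)$. This operation is a pair of Luttinger surgeries
of the kind studied in \cite{BK}.

If $\omega_H$ is an area form on $H$, then $\omega_H+t\beta$ descends to
a symplectic form on $H\ttimes K$ for every $t\neq 0$, of either sign.
The group $\pi_1(H\ttimes K,(p,q))$ is generated by
$\pi_1(H\times\{q\})$ and $\pi_1(\{p\}\times K)$. We orient $b$ so that
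conjugation by $b$ acts on the latter subgroup as $\psi_*$.

\begin{lem}\label{lem:twisted}
In any quotient of $\pi_1(H\ttimes K)$ the following hold.
\begin{enumerate}
\item If $b^2=1$, then $x^3=1$.
\item If $b=1$, then $x=y=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $b^2=1$, then $y=\psi_*^2(y)=yxy^{-1}$ and
$x=\psi_*^2(x)=x^{-1}y^{-1}$. The first equation gives $x=y$, and then
the second gives $x^3=1$. If $b=1$, then $y=yx$ and $x=y^{-1}$.
\end{proof}

\subsection{Closed forms on surface bundles}
We need a relative version of Thurston's construction~\cite{Thurston}.
Surface bundles are used in a similar way to close up fibered boundaries
in \cite{Eliashberg, KM}.

\begin{lem}\label{lem:thurston}
Let $\pi\colon E\to\Pi$ be an oriented bundle with closed connected
surface fiber $F$ over a compact, connected, oriented surface with
boundary. Assume that the monodromy fixes no non-zero class in
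$H^1(F;\R)$. Let $\Omega$ be a closed two-form defined near $\partial E$
which is positive on the fibers and gives all of them the same area $A$.
Then there is a closed two-form on $E$ which is positive on all fibers
and agrees with $\Omega$ near $\partial E$.
\end{lem}

\begin{proof}
The obstruction to extending the class of $\Omega$ lies in
$H^3(E,\partial E;\R)$. This space is dual to $H^1(E;\R)$, which equals
$\pi^*H^1(\Pi;\R)$ by assumption. For a closed one-form $\alpha$ on
$\Pi$ we have
\[
\int_{\partial E}\Omega\wedge\pi^*\alpha=A\int_{\partial\Pi}\alpha=0,
\]
so the obstruction vanishes. Hence there is a closed form $\Omega'$ on
$E$ which equals $\Omega$ over a collar $U_0$ of $\partial\Pi$.

Cover the rest of $\Pi$ by open disks $U_j$ with closures in $\Int\Pi$.
Over $U_j$, pull back an area form of total area $A$ from $F$ by a
trivialization. The result is cohomologous to $\Omega'$, so it can be
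written as $\Omega'+d\theta_j$. Put $\theta_0=0$, and let $\{\rho_j\}$
be a partition of unity subordinate to the cover. The closed form
$\Omega'+d\sum_j(\rho_j\circ\pi)\theta_j$ equals $\Omega$ near
$\partial E$, and on each fiber it restricts to a convex combination of
positive forms.
\end{proof}

\section{A singular fiber and its mirror image}
\label{sec:local}

In this section we construct symplectic manifolds $N_0$ and $N_2$ whose
boundaries are fibered by surfaces of genus $4$. Each $N_d$ contains a
negative definite manifold $P_d$, and the complements of $P_0$ and $P_2$
are mirror images of each other. The affine surfaces used here are
complex models of the $D_1$ and $D_3$ gravitational instantons. It is
well known that the ends of these spaces have opposite charges, see for
example \cite{Foscolo}; we verify the form of this fact that we need.

\subsection{Two conic bundles}
Let $\Delta\subset\C$ be the closed unit disk, and put $p_0(z)=1$ and
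$p_2(z)=z^2-\frac14$. For $d\in\{0,2\}$ consider
\[
R_d=\{([\xi_1:\xi_2:\xi_3],z)\in\CP^2\times\Delta \mid
\xi_1^2-z\xi_2^2=p_d(z)\xi_3^2\}.
\]
Since $zp_d(z)$ has simple zeros, $R_d$ is smooth. The fibers of $z$ are
smooth conics, except for $d+1$ pairs of lines. Thus $R_d$ is the
blow-up of $\CP^1\times\Delta$ at $d+1$ points.

Let $C_d=\{\xi_3=0\}$. Near this curve put $u=\xi_1/\xi_2$ and
$\eta=\xi_3/\xi_2$. The equation of $R_d$ becomes
$z+p_d(z)\eta^2=u^2$, so $(u,\eta)$ are holomorphic coordinates near
$C_d$, and $C_d$ is the disk $\{|u|\leq1,\ \eta=0\}$. Choose a cut-off
function $\rho$ which vanishes near $0$ and equals $1$ on
$[\frac13,\infty)$. For small $|\eta|$ set
\[
v=u\left(1-\rho(|u|)\,p_d(z)\,\eta^2/u^2\right)^{1/2}.
\]
Then $v-u=O(|\eta|^2)$. For small $\delta>0$ the smooth coordinates
$(v,\eta)$ identify a tubular neighborhood $U$ of $C_d$ with
$\{|v|\leq1,\ |\eta|\leq\delta\}$, and
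\begin{equation}\label{eq:zv}
z=v^2\quad\text{on } U\cap\{|v|\geq\tfrac12\}.
\end{equation}

The standard K\"ahler form of $\CP^2\times\Delta$ restricts to a form
$\omega'$ on $R_d$. Let $\alpha_d$ be the restriction of $\omega'$ to
$C_d$, viewed as an area form in the variable $v$. It is invariant under
$v\mapsto-v$, since $\xi_1\mapsto-\xi_1$ preserves $\omega'$.

\begin{lem}\label{lem:product}
For sufficiently small $\delta$ there is a symplectic form on $R_d$
which tames the complex structure and is equal on $U$ to
$\omega''=\alpha_d+\frac i2d\eta\wedge d\overline\eta$.
\end{lem}

\begin{proof}
Along $C_d$ the differentials of $v$ and $\eta$ are complex linear, so
$\omega''$ tames the complex structure near $C_d$. The form
$\omega''-\omega'$ pulls back to zero on $C_d$. By the relative
Poincar\'e lemma it equals $d\gamma$, where $|\gamma|=O(|\eta|)$. For
any $\epsilon>0$ there is a cut-off function $f(|\eta|)$ with values in
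$[0,1]$ and arbitrarily small support, which is $1$ near $\eta=0$ and
satisfies $|f'(r)|\leq\epsilon/r$. We have
\[
\omega'+d(f\gamma)=(1-f)\omega'+f\omega''+df\wedge\gamma,
\]
and the last term is $O(\epsilon)$. For small $\epsilon$ this closed
form is therefore taming. Finally, decrease $\delta$ so that $f=1$ on
$U$.
\end{proof}

Fix one such $\delta$ for both values of $d$, and define
\[
D_d=R_d-\{(v,\eta)\in U\mid |\eta|<\delta/\sqrt2\}.
\]
Its boundary consists of two parts. One is the solid torus
$\Delta\times S^1$ with coordinates $v$ and $\theta=\eta/|\eta|$. The
other is an annulus bundle $Y_d$ over the circle $|z|=1$, whose
projection is $(v,\theta)\mapsto v^2$ on
$\partial Y_d=S^1\times S^1$. We denote by $c$ the core of an annulus
fiber; it is isotopic to a $\theta$-circle.

For $k\in\Z$ consider the model
\[
Y^{(k)}=(S^1\times[-1,1]\times S^1)\big/
\,(v,t,\theta)\sim(-v,-t,v^{2k}\theta^{-1}).
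\]
It is an annulus bundle over the circle via $v^2$. We identify its
boundary with $S^1\times S^1$ by setting $t=1$.

\begin{lem}\label{lem:annulus}
The identity of $S^1\times S^1$ extends to a bundle isomorphism
$Y_d\cong Y^{(1-d)}$.
\end{lem}

\begin{proof}
In each of these bundles the $\theta$-direction orients both ends of a
fiber as the boundary of that fiber, for one of its two orientations.
Cutting the bundles open along a fiber, we see that any two of them
differ, relative to the boundary, by inserting a power of the Dehn twist
along $c$.

To determine this power, pull the bundle back by $v\mapsto v^2$. The
total space $\widetilde Y$ is a thickened torus. Its boundary consists
of two copies $\partial_\pm$ of $S^1\times S^1$, where the first
coordinate of $\partial_\pm$ is $\pm$ the coordinate $v$ of the new
base. Let $\lambda_\pm\subset\partial_\pm$ be the curves on which the
second coordinate is constant, oriented by the base, and orient $c$ as
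the $\theta$-circle of $\partial_+$. Then
\[
[\lambda_-]=[\lambda_+]+\ell\,[c]\in H_1(\widetilde Y;\Z)
\]
for some integer $\ell$. Inserting a Dehn twist changes $\ell$ by
$\pm2$, so $\ell$ determines the bundle. For $Y^{(k)}$ we have
$\ell=2k$.

On $\widetilde Y_d$ the functions $s_\pm=(\xi_1\pm v\xi_2)/\xi_3$
satisfy $s_+s_-=p_d(v^2)$, so they do not vanish. On $\partial_+$ we
have $s_+=(u+v)/\eta$ with $u$ close to $v$. Hence $s_+$ has winding
number $1$ on $\lambda_+$ and $-1$ on $c$. On $\partial_-$ we have
$s_+=p_d(v^2)\,\eta/(u-v)$ with $u$ close to $-v$, so its winding number
on $\lambda_-$ is $2d-1$. Therefore $2d-1=1-\ell$, that is,
$\ell=2(1-d)$.
\end{proof}

\begin{lem}\label{lem:D}
The boundary of $D_d$ is $L(4,1)$, and $c^2=1$ in
$\pi_1(\partial D_d)$. The manifold $D_d$ is simply connected and
negative definite, with $b_2(D_d)=d+1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:annulus} the $\theta$-circles make $\partial D_d$ a
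circle bundle over $\RP^2$. Its pull-back to $S^2$ is obtained from
$\widetilde Y_d$ by Dehn filling along $\lambda_+$ and $\lambda_-$. This
pull-back has Euler number $\pm2$, and its fundamental group is
$\langle c\mid c^2\rangle$. Thus $\partial D_d$ is the circle bundle
over $\RP^2$ with orientable total space and Euler number $\pm1$. This
is the unit tangent bundle of $\RP^2$, which is $L(4,1)$.

A line in the fiber over $z=0$ meets $C_d$ transversally in one point,
so $\pi_1(D_d)=\pi_1(R_d)=1$. Since $\chi(D_d)=\chi(R_d)-1=d+2$, we get
$b_2(D_d)=d+1$. The intersection form of $D_d$ is non-degenerate,
because $\partial D_d$ is a rational homology sphere. The form of $R_d$
is negative semi-definite, so that of $D_d$ is negative definite.
\end{proof}

\subsection{The construction of $N_0$ and $N_2$}
Let $G$ be a closed surface of genus $3$ with a free orientation
preserving involution $\tau$. Choose a coordinate disk
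$\{|\zeta|\leq\delta\}\subset G$ disjoint from its image under $\tau$,
and a $\tau$-invariant area form $\omega_G$ which is Euclidean on this
disk. Set
\[
Q=(G\times\Delta)\big/\,(g,v)\sim(\tau(g),-v),\qquad z=v^2.
\]
This is a smooth manifold, and it contains
$\{|\zeta|\leq\delta\}\times\Delta$. Let $Q'$ be the complement of
$\{|\zeta|<\delta/\sqrt2\}\times\Delta$ in $Q$.

We define $N_d$ by deleting $\{\eta=0\}$ from $R_d$ and $\{\zeta=0\}$
from $Q$, and identifying the punctured open neighborhoods by
\begin{equation}\label{eq:glue}
(v,\eta)\longmapsto(v,\zeta),\qquad
\zeta=\sqrt{\delta^2-|\eta|^2}\;\overline\eta/|\eta|.
\end{equation}
Thus $N_d=D_d\cup Q'$, glued along $\Delta\times S^1$. By
Equation~\eqref{eq:zv} the function $z$ is well defined near
$\partial N_d$, and it is a fibration there. Its fiber is the union of
an annulus and of $G$ with two disks removed. This is a surface of genus
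$4$, on which $c$ is non-separating.

Let $P_d\subset\Int D_d$ be the complement of an open collar of
$\partial D_d$, and put $N_d^\circ=N_d-\Int P_d$.

\begin{prop}\label{prop:local}
The manifolds $N_d$ have the following properties.
\begin{enumerate}
\item There is a symplectic form $\omega_d$ on $N_d$ which, near
$\partial N_d$, is positive on the fibers and induces the product of the
fiber and base orientations.
\item There is an orientation reversing diffeomorphism
$\kappa\colon N_0^\circ\to N_2^\circ$ whose restriction
$\partial N_0\to\partial N_2$ covers $z\mapsto\overline z$ and preserves
the orientation of the fibers.
\item The map $\pi_1(\partial N_0)\to\pi_1(N_0^\circ)$ is surjective,
and it sends $c^2$ to $1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), equip $R_d$ with the form of Lemma~\ref{lem:product}, and $Q$
with $\omega_G+\alpha_d$. The map \eqref{eq:glue} is symplectic, as in
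the symplectic sum of \cite{Gompf}. The assertions about the fibers hold
on $R_d$ since $z$ is holomorphic and the form is taming, and they are
clear on $Q$.

For (2), note that $N_d^\circ$ is the union of $Q'$ and a collar of
$\partial D_d$. On $Q'$ let $\kappa(g,v)=(g,\overline v)$. This
restricts to $(v,\theta)\mapsto(\overline v,\theta)$ on
$\Delta\times S^1$. The formula
$(v,t,\theta)\mapsto(\overline v,t,\theta)$ defines a bundle map
$Y^{(1)}\to Y^{(-1)}$. By Lemma~\ref{lem:annulus} we thus obtain an
extension to a diffeomorphism $\partial D_0\to\partial D_2$, which we
extend over the collars as a product.

For (3), the Seifert-Van Kampen theorem shows that $\pi_1(N_0^\circ)$ is
generated by $\pi_1(Q')$ and $\pi_1(\partial D_0)$. The first group is
generated by loops in $Q'\cap\{|z|=1\}$, since $Q'$ is a disk bundle and
this subset is its circle bundle. The second is generated by loops in
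$Y_0$, since $\partial D_0$ is a Dehn filling of $Y_0$. Finally, $c^2$
is already trivial in $\partial D_0$ by Lemma~\ref{lem:D}.
\end{proof}

\section{A simply connected manifold with two symplectic closures}
\label{sec:W}

We now close up $N_0$ with a surface bundle, and insert twisted products
over the handles of its base. Both steps are compatible with reversing
the orientation of the base. The relation $c^2=1$ will then force the
whole fundamental group to vanish.

\subsection{The construction of $W$}
Let $F$ be the fiber of $\partial N_0$, with an area form $\omega_F$.
Call $(f,g,H)$ an \emph{admissible triple} if $H\subset F$ is a torus
with one boundary component, and $f,g$ are area preserving
diffeomorphisms of $F$ which are the identity near $H$.

The surface $F-\Int H$ has genus $3$, so its mapping class group is
perfect \cite[Theorem~5.1]{Korkmaz}. Every non-separating curve on $F$
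is disjoint from some such $H$. Consequently every non-separating Dehn
twist, and hence every mapping class of $F$, is a product of commutators
$[f,g]$ of admissible triples.

Fix one $H$, and simple closed curves $m,m'\subset F-H$ which meet
transversally once. Let $t_m$ be an area preserving Dehn twist along
$m$. Choose admissible triples $(f_i,g_i,H_i)$, $1\leq i\leq n$, with
the following properties:
\begin{itemize}
\item the product of the $[f_i,g_i]$ is the inverse of the monodromy of
$\partial N_0$;
\item the classes of the $[f_i,g_i]$ generate the mapping class group of
$F$;
\item the first three triples are $(t_m,\id,H)$, $(\id,\id,H)$ and
$(\id,\id,H)$.
\end{itemize}
The second property is arranged by inserting words $ww^{-1}$, where $w$
runs through commutator expressions for a finite generating set. The
third only adds trivial commutators.

Let $B=\Pi\cup K_1\cup\dots\cup K_n$, where $\Pi$ is a disk with $n$
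holes and the $K_i$ are copies of $K$, with generators $x_i,y_i$. Fix an
area form $\beta$ on $B$. Let $\pi\colon E\to B$ be an $F$-bundle which
over $K_i$ is flat with holonomies $f_i$ and $g_i$ along $x_i$ and
$y_i$, and whose boundary is identified with $-\partial N_0$ as a
bundle. Over $K_i$ it contains the product $H_i\times K_i$. Replace each
of these products by $H_i\ttimes K_i$, and call the result $E'$. Notice
that $E|_\Pi$ is not affected.

\begin{defn}\label{def:W}
Let $W=N_0^\circ\cup E'$. Using the map $\kappa$ of
Proposition~\ref{prop:local} in the second case, set
\[
X_0=W\cup P_0=N_0\cup E',\qquad
X_2=\overline W\cup P_2=N_2\cup\overline{E'}.
\]
\end{defn}

For $j=2,3$ represent $x_j$ and $y_j$ by simple closed curves in
$\Int K_j$ which meet once. The product $(F-H)\times K_j\subset W$
contains the tori
\[
T_j=m'\times y_j,\qquad T_j^*=m\times x_j.
\]
They have self-intersection zero, and $T_j$ meets $T_j^*$ transversally
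in one point. In particular $b_2^\pm(W)\geq2$.

\subsection{The symplectic forms}

\begin{prop}\label{prop:symplectic}
Both $X_0$ and $X_2$ admit symplectic forms for which $T_2$ and $T_3$
are Lagrangian.
\end{prop}

\begin{proof}
We first work with $E$ in place of $E'$. For $d=2$ we regard
$\overline E$ as a bundle with fiber $F$ over $\overline B$. By
Proposition~\ref{prop:local}(2), its fibration continues the one near
$\partial N_2$, with matching orientations of fiber and base.

Rescale $\omega_d$ so that the fibers have the same area as for
$\omega_F$. Over each $K_i$ the form $\omega_F$ defines a closed
two-form on the flat bundle. Extend these forms and $\omega_d$ as closed
forms over a small collar of $\partial(E|_\Pi)$. The monodromy group of
$E|_\Pi$ is the full mapping class group, so Lemma~\ref{lem:thurston}
applies. We obtain a closed form $\Omega_d$ on the whole closed manifold
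which equals $\omega_d$ on $N_d$, equals the flat form over each $K_i$,
and is positive on the fibers of $E$.

Put $\beta_0=\beta$ and $\beta_2=-\beta$. Extend $\beta_d$ as a
non-negative form over the base of the fibered collar of
$\partial N_d$, vanishing near the inner end of that collar. Then
$\pi^*\beta_d$ extends by zero to a closed form on all of $N_d$, and
\[
(\Omega_d+t\pi^*\beta_d)^2=\Omega_d^2+2t\,\Omega_d\wedge\pi^*\beta_d.
\]
On $N_d$ the first term is positive and the second is non-negative for
$t>0$. Over $B$ the form $\Omega_d\wedge\pi^*\beta_d$ is positive. Hence
$\Omega_d+t\pi^*\beta_d$ is symplectic for large $t$.

On $H_i\times K_i$ this form is $\omega_F\pm t\beta$. By
Subsection~\ref{ssec:twisted} it therefore gives a symplectic form after
$H_i\times K_i$ is replaced by $H_i\ttimes K_i$. The form is also a
product near $T_2$ and $T_3$, so these tori are Lagrangian.
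\end{proof}

\subsection{Fundamental group calculations}

\begin{prop}\label{prop:pi1}
The manifold $W-(T_2\cup T_3)$ is simply connected.
\end{prop}

\begin{proof}
Let $\Gamma$ denote its fundamental group. The order of an element
depends only on its conjugacy class, so we may speak of the order of a
free loop in $\Gamma$. All fibers in this proof lie over $\Pi$.

The monodromy of $E|_\Pi$ acts transitively on isotopy classes of
non-separating simple closed curves. Every such curve in a fiber is
therefore freely homotopic in $E|_\Pi$ to $c^{\pm1}$. By
Proposition~\ref{prop:local}(3), all these curves have the same order in
$\Gamma$, and this order is $1$ or $2$.

Now work over $K_1$, with base point
$(p,q)\in\partial H\times\partial K_1$. The loop $b\times\{q\}$ is
non-separating in its fiber, so $b^2=1$. Lemma~\ref{lem:twisted}(1)
gives $x_1^3=1$. Let $\gamma$ be a loop in $F-\Int H$, based at $p$,
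which crosses $m$ once. Then $(t_m^k)_*\gamma=\gamma\,\mu^k$ for all
$k$, where $\mu$ is a based loop freely homotopic to $m^{\pm1}$. The
flat $(F-\Int H)$-bundle over $K_1$ is contained in $W$, and in it
conjugation by $x_1$ acts as $(t_m^{\pm1})_*$. Thus
\[
\gamma=x_1^3\,\gamma\,x_1^{-3}=\gamma\,\mu^{\pm3}.
\]
Since also $\mu^2=1$, we get $\mu=1$. Hence all non-separating curves in
the fibers are trivial in $\Gamma$, and so is the image of $\pi_1(F)$.

The punctured torus $T_j^*$ expresses a meridian of $T_j$ as a
commutator, one of whose entries is freely homotopic to
$m\times\{q'\}$ with $q'\in x_j-y_j$. We can move $q'$ to $\partial K_j$
in the connected surface $K_j-y_j$, so this entry is trivial in
$\Gamma$. The meridians of $T_2$ and $T_3$ are therefore trivial, and
$\Gamma=\pi_1(W)$.

Finally, $W$ is obtained from $E|_\Pi$ by attaching $N_0^\circ$ and the
$n$ modified pieces over the $K_i$, each along a connected
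three-manifold. The $i$-th piece is the union of $H_i\ttimes K_i$ and a
flat $(F-\Int H_i)$-bundle along $\partial H_i\times K_i$. Its
fundamental group is generated by the group of a fiber over
$\partial K_i$, together with $x_i$ and $y_i$. By
Lemma~\ref{lem:twisted}(2) we have $x_i=y_i=1$. The group
$\pi_1(E|_\Pi)$ is generated by the fiber group and by lifts of the
circles $\partial K_i$, and these lifts lie in the pieces just
considered. The group $\pi_1(N_0^\circ)$ is generated by loops in
$E|_\Pi$, by Proposition~\ref{prop:local}(3). So every piece has trivial
image in $\Gamma$, and $\Gamma=1$ by the Seifert-Van Kampen theorem.
\end{proof}

\subsection{The proofs of Theorem~\ref{thm:both} and
Corollary~\ref{cor:traces}}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
The manifold $W$ of Definition~\ref{def:W} is simply connected by
Proposition~\ref{prop:pi1}. The statements about $\partial W$, $P_0$ and
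$P_2$ follow from Lemma~\ref{lem:D}. Both $X_0$ and $X_2$ are symplectic
by Proposition~\ref{prop:symplectic}, and we have
$b_2^+(X_0)=b_2^+(W)\geq2$ and $b_2^+(X_2)=b_2^-(W)\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:traces}]
We have $\chi(N_0^\circ)=\chi(Q')=-3$ and $\chi(E')=12n-6$, so
$b_2(W)=12n-10$. The numbers $b_2^\pm(W)$ are odd, as $X_0$ and $X_2$
are simply connected and symplectic. Their sum is $2$ modulo $4$, so
they are congruent modulo $4$.

Adding one more triple $(\id,\id,H)$ amounts to a fiber sum with a torus
bundle over $F$ which is trivial over the complement of the curve $a$.
By Novikov additivity this does not change the signature, so it raises
both $b_2^+(W)$ and $b_2^-(W)$ by $6$. We may therefore assume that both
are $3$ modulo $4$.

We now argue as in \cite{Yasui}. Suppose that a knot trace in $W$
carries a non-zero class. The group $H_2(W;\Z)$ is torsion free and
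injects into $H_2(X_0;\Z)$. The trace lies in $X_0$, and its mirror
image lies in $X_2$. Form $X_0\# X_2$ at the centers of the two
$0$-handles. The cores of the two $2$-handles, joined by a product
annulus through the neck, form an embedded sphere. The two framings are
opposite, so this sphere has self-intersection zero. It is homologically
non-trivial, contradicting Theorem~\ref{thm:BF}.

In a handle decomposition without $1$-handles, the $2$-handles determine
knot traces whose classes generate $H_2(W;\Z)$. Since this group is
non-zero, there is no such decomposition.
\end{proof}

\section{Exotic structures on a nonorientable manifold}
\label{sec:nonor}

We close up a boundary component by a free involution, and distinguish
the resulting manifolds through their double covers. This technique was
used for definite manifolds by Levine, Lidman and Piccirillo~\cite{LLP}
and by Stipsicz and Szab\'o~\cite{SSz}. Their involutions reverse the
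orientation of the boundary. Ours preserves it, so the quotient is
nonorientable.

\subsection{Constructing the four-manifolds $M_k$}
Let $V=W-\Int\nu T_2$, so that
$\partial V=L(4,1)\sqcup(T^2\times S^1)$. By Proposition~\ref{prop:pi1},
both $V$ and $V-T_3$ are simply connected. Let $\iota$ be the free
involution of $T^2\times S^1$ which rotates the meridian circle by
$180^\circ$.

For $k\geq1$ let $J_k$ be the twist knot with
\[
\Delta_{J_k}(t)=kt-(2k-1)+kt^{-1}.
\]
Let $V_k$ be the result of knot surgery on $T_3\subset V$ with this
knot, and put $V_0=V$.

\begin{defn}
For $k\geq0$ let $M_k$ be the quotient of $V_k$ obtained by identifying
each point of $T^2\times S^1$ with its image under $\iota$.
Equivalently, $M_k$ is the union of $V_k$ and the product of $T^2$ with
a M\"obius band.
\end{defn}

\begin{prop}\label{prop:Mk}
The manifolds $M_k$ are compact and nonorientable, with boundary
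$L(4,1)$ and fundamental group $\Z/2\Z$. They are all homeomorphic to
$M_0$.
\end{prop}

\begin{proof}
The orientation cover of $M_k$ is
$\widetilde M_k=V_k\cup_\iota\overline{V_k}$. It is the union of two
simply connected manifolds along a connected three-manifold, so it is
simply connected. By Lemma~\ref{lem:homeo} there is a homeomorphism
$V_k\to V$ which is the identity on the boundary, and it descends to the
quotients.
\end{proof}

\subsection{Computation of Seiberg-Witten invariants}
Orient $\widetilde M_k$ compatibly with $V_k$, and fill its two boundary
components as in Definition~\ref{def:W}:
\[
Z_k=P_0\cup V_k\cup_\iota\overline{V_k}\cup P_2.
\]
This is a closed, simply connected four-manifold.

\begin{prop}\label{prop:SW}
For $k\geq1$ we have $b_2^+(Z_k)>1$ and $\Vert SW_{Z_k}\Vert\geq k^2$.
\end{prop}

\begin{proof}
The torus $T_2$ is Lagrangian and homologically essential in both $X_0$
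and $X_2$. Fix an orientation of $T_2$, and perturb both symplectic
forms so that they are positive on it. Since $W$ has opposite
orientations in $X_0$ and $X_2$, the map $\iota$ reverses the induced
orientations of the normal fibers. Therefore
\[
Z_0=(X_0-\Int\nu T_2)\cup_\iota(X_2-\Int\nu T_2)
\]
is a symplectic sum. It contains two copies of the pair $T_3,T_3^*$, one
in $V$ and one in $\overline V$. Hence $b_2^+(Z_0)>1$ and
$SW_{Z_0}\neq0$.

The two copies of $T_3$ are homologically essential in $Z_0$, and the
complement of their union is simply connected. The manifold $Z_k$ is
obtained by knot surgery on them, using $J_k$ on the first and its
mirror image on the second. Two applications of
Equation~\eqref{eq:knot} give
\[
SW_{Z_k}=SW_{Z_0}\cdot\Delta_{J_k}(t_1^2)\cdot\Delta_{J_k}(t_2^2),
\]
where $t_1$ and $t_2$ correspond to the two tori. Choose a translation
invariant total order on the free abelian group $H_2(Z_0;\Z)$. The
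leading coefficient of the right hand side is $k^2$ times the leading
coefficient of $SW_{Z_0}$, which is a non-zero integer.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider all closed oriented manifolds obtained by orienting the
universal cover of $M_k$ in either way, and then gluing $P_0$ to one
boundary component and $P_2$ to the other by orientation reversing
diffeomorphisms. They are all simply connected, with
$b_2^+=b_2^+(Z_k)>1$. The mapping class group of a lens space is finite
\cite{Bonahon}, so only finitely many oriented diffeomorphism types
arise.

Let $I(M_k)$ be the maximum of $\Vert SW\Vert$ over these manifolds.
This is a finite number which depends only on the diffeomorphism type of
$M_k$. Since $Z_k$ is one of the manifolds considered,
Proposition~\ref{prop:SW} gives $I(M_k)\geq k^2$. The $M_k$ therefore
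represent infinitely many diffeomorphism types, while by
Proposition~\ref{prop:Mk} they are all homeomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Baldridge and P. Kirk, \emph{Constructions of small
symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom.
\textbf{82} (2009), 317--361.

\bibitem{Bauer} S. Bauer, \emph{A stable cohomotopy refinement of
Seiberg-Witten invariants. II}, Invent. Math. \textbf{155} (2004),
21--40.

\bibitem{Fake} R. \.I. Baykur, \emph{Exotic $S^2\times S^2$ candidates
that are just fake}, arXiv:2610.04634.

\bibitem{Baykur} R. \.I. Baykur, \emph{Exotic smooth structures on
nonorientable 4-manifolds}, arXiv:2611.21967.

\bibitem{Bonahon} F. Bonahon, \emph{Diff\'eotopies des espaces
lenticulaires}, Topology \textbf{22} (1983), 305--314.

\bibitem{Boyer} S. Boyer, \emph{Simply-connected 4-manifolds with a
given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

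\bibitem{CS} S. Cappell and J. Shaneson, \emph{Some new four-manifolds},
Ann. of Math. \textbf{104} (1976), 61--72.

\bibitem{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and
N. Sunukjian, \emph{Exotic aspherical 4-manifolds}, arXiv:2411.19400.

\bibitem{Draghici} T. Dr\u{a}ghici, \emph{Seiberg-Witten invariants when
reversing orientation}, Turkish J. Math. \textbf{21} (1997), 83--86.

\bibitem{Eliashberg} Y. Eliashberg, \emph{A few remarks about symplectic
filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Knots, links, and
4-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{Six} R. Fintushel and R. Stern, \emph{Six lectures on four
4-manifolds}, Low dimensional topology, IAS/Park City Math. Ser.
\textbf{15}, Amer. Math. Soc., 2009, 265--315.

\bibitem{Foscolo} L. Foscolo, \emph{ALF gravitational instantons and
collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom.
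\textbf{112} (2019), 79--120.

\bibitem{Froyshov} K. Fr\o yshov, \emph{Monopoles over 4-manifolds
containing long necks, I}, Geom. Topol. \textbf{9} (2005), 1--93.

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic
manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{KNY} T. Kato, N. Nakamura and K. Yasui, \emph{The simple type
conjecture for mod 2 Seiberg-Witten invariants}, J. Eur. Math. Soc.
\textbf{25} (2023), 4869--4877.

\bibitem{Korkmaz} M. Korkmaz, \emph{Low-dimensional homology groups of
mapping class groups: a survey}, Turkish J. Math. \textbf{26} (2002),
101--114.

\bibitem{Kotschick} D. Kotschick, \emph{Orientations and geometrisations
of compact complex surfaces}, Bull. London Math. Soc. \textbf{29}
(1997), 145--149.

\bibitem{Kreck} M. Kreck, \emph{Some closed 4-manifolds with exotic
differentiable structure}, Algebraic topology, Aarhus 1982, Lecture
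Notes in Math. \textbf{1051}, Springer, 1984, 246--262.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Witten's conjecture and
Property P}, Geom. Topol. \textbf{8} (2004), 295--310.

\bibitem{LL} A. Levine and T. Lidman, \emph{Simply connected, spineless
4-manifolds}, Forum Math. Sigma \textbf{7} (2019), e14.

\bibitem{LLP} A. Levine, T. Lidman and L. Piccirillo, \emph{New
constructions and invariants of closed exotic 4-manifolds},
arXiv:2307.08130.

\bibitem{SSz} A. Stipsicz and Z. Szab\'o, \emph{Definite four-manifolds
with exotic smooth structures}, arXiv:2310.16156.

\bibitem{Taubes} C. Taubes, \emph{The Seiberg-Witten invariants and
symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Thurston} W. Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Yasui} K. Yasui, \emph{Geometrically simply connected
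4-manifolds and stable cohomotopy Seiberg-Witten invariants}, Geom.
Topol. \textbf{23} (2019), 2685--2697.

\end{thebibliography}

\end{document}
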